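\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\nn}{\nonumber}
\newcommand{\ep}{\epsilon}
\newcommand{\pp}{\pi_{16}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Diquark Condensation in QCD with Two Colors\\[3mm]
at Next-to-Next-to-Leading Order}

\vspace{8mm}
{\bf Abstract}
\end{center}
We calculate the zero temperature free energy of QCD with two colors to two loops in chiral perturbation theory, for arbitrary ratios of the chemical potential, the quark mass and the diquark source, and for any even number of flavors. The same formula covers QCD with adjoint quarks and QCD at nonzero isospin density. In a condensed phase this order was previously known only for the isospin pressure of two massless flavors. We show explicitly that the nonlocal divergences cancel, and we express the result through the one-loop free energy and four sunset integrals. The phase transition remains second order, at half the two-loop pion mass. Just above it the free energy has a term $(\mu-\mu_c)^3\ln(\mu-\mu_c)$, whose coefficient we find for all flavor numbers. For massless quarks the two-loop pressure and diquark condensate are obtained in closed form.

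\section{Introduction}

The lightest baryons of QCD with two colors are Goldstone bosons. The onset of baryonic matter in this theory is therefore accessible to chiral perturbation theory. At leading order, diquarks condense when the quark chemical potential $\mu$ reaches half the pion mass \cite{KSTVZ}. The same mechanism operates for adjoint quarks and, with pions in place of diquarks, at nonzero isospin chemical potential \cite{SS}. These theories can be simulated on the lattice, and their equations of state have become a testing ground for ideas about dense matter \cite{lattice}.

The first loop calculation is due to Splittorff, Toublan and Verbaarschot \cite{STV}. They renormalized the theory at order $p^4$, expanded the free energy about the critical point, and found a second order transition at half the one-loop pion mass. They found no logarithms of the order parameter, and expected the same at two loops.

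The one-loop calculation has since been extended to the whole condensed phase, both at nonzero isospin density \cite{AAK} and for two colors and two flavors \cite{AN}. For the isospin problem, Andersen, Johnsrud, Yu and Zhou \cite{AYZ} gave the one-loop pressure in closed form and matched it to the dilute Bose gas. They also obtained the pressure at order $p^6$ for two flavors in the chiral limit, where the propagator is diagonal. At nonzero quark mass the most recent analysis \cite{Ma} is still at order $p^4$, and it finds that response functions are sensitive to this truncation. At $\mu=0$, two-loop results for all three patterns of symmetry breaking were obtained by Bijnens and Lu \cite{BL,BL2}.

In this article we obtain the complete free energy at order $p^6$, including the quark mass and the diquark source. The difficulty is that the quark mass mixes the baryonic modes, so that their propagators are neither diagonal nor Lorentz invariant. We deal with this by renormalizing in position space, following an idea that Gerber and Leutwyler used at nonzero temperature \cite{GeL}. The main result is eq.~(\ref{main}). Its consequences include the critical expansion (\ref{crit}), which does contain a logarithm, and the diquark condensate (\ref{dq}).

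Section 2 fixes the notation. The diagrams are evaluated and renormalized in section 3, and the free energy is given in section 4. Section 5 treats the critical region and section 6 the density and the condensates. We conclude in section 7. The short distance analysis of the sunset integrals is in Appendix A, and their limiting values are in Appendix B.

\section{The Effective Theory at Leading Order}

\subsection{The Lagrangian}

The Goldstone field of \cite{KSTVZ,STV} is an antisymmetric matrix $\Sigma\in SU(2n)$, with $n=N_f$ even, whose vacuum value is $\Sigma_c$. We use $U=\Sigma\Sigma_c^{-1}$, conjugated with ${\rm diag}(1,I)$, where $I$ is the $n\times n$ symplectic unit. With Pauli matrices $\tau_r$ acting on the $n\times n$ blocks, the Euclidean Lagrangian is
\begin{equation}
{\cal L}^{(2)}=\frac{F^2}4\Tr\big[\nabla_\nu U^\dagger\nabla_\nu U-\chi^\dagger U-U^\dagger\chi\big],\qquad
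\nabla_\nu U=\partial_\nu U-\mu\delta_{\nu0}[\tau_3,U].
\end{equation}
Here $\chi=\tilde M^2e^{i\phi\tau_1}$, with $\tilde M^2=2B_0\sqrt{m^2+j^2}$ and $\tan\phi=j/m$, for quark mass $m$ and diquark source $j$. The leading order pion mass is $M^2=2B_0m$. We normalize $F$ as in \cite{BL}, so that $F^2$ is twice that of \cite{STV}. We write
\begin{equation}
U=e^{i\alpha\tau_1/2}e^{i\xi}e^{i\alpha\tau_1/2},\qquad \xi=\sum_{r=0}^3\xi_r\otimes\tau_r,\qquad\tau_0=1,
\end{equation}
with Hermitian $\xi_r$ and $\tr\,\xi_0=0$, where $\tr$ is the trace over one block. Under $Y\to Y^D=IY^TI^{-1}$ the fields $\xi_0,\xi_1,\xi_2$ are even and $\xi_3$ is odd. In the terminology of \cite{KSTVZ}, $\xi_0$ and $\xi_3$ are the $P_A$ and $P_S$ modes, and $\xi_{1,2}$ are the $Q$ modes.

For adjoint quarks the only change is $Y^D=Y^T$. For $N_f=2n$ flavors with chemical potentials $\pm\mu$ (the isospin case) there is no such constraint. We treat the three theories together by setting
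\begin{equation}
(\kappa,\eta)=(\tfrac12,-1)\ \ \text{two colors},\qquad(\tfrac12,1)\ \ \text{adjoint},\qquad(1,0)\ \ \text{isospin}.
\end{equation}
The numbers of modes are $(n_0,n_1,n_2,n_3)=(q-1,q,q,k)$, where
\begin{align}
&q=\kappa n(n+\eta),\qquad k=\kappa n(n-\eta),\qquad N=q+k,\qquad\bar N=k-q+1,\nn\\
&{\cal N}=\sum_rn_r=2N-\bar N,\qquad\gamma=\frac{(q-1)N}{4n}.
\end{align}
For two colors, $q=N_f(N_f-1)/2$, $N=N_f^2$ and $\bar N=N_f+1$. Two-flavor QCD at nonzero isospin density is $n=q=k=1$.

Let $T_r^a$ be an orthonormal basis for $\xi_r$. The completeness relation is $\sum_aT^aYT^a=\kappa(\tr Y\pm\eta Y^D)$, with the lower sign for $r=3$ and an extra term $-Y/n$ for $r=0$. It gives
\begin{equation}
\sum_{a,b}\tr[T_r^a,T_s^b]^2=-4f_{rs},\qquad\sum_{a,b}\tr\{T_r^a,T_s^b\}^2=4a_{rs},\qquad a_{rs}=\frac{n_rn_s}n-f_{rs},
\label{group}
\end{equation}
where $f_{rs}=\gamma$, except that $f_{33}=\gamma+k(k-q)/n$.

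The background enters through
\begin{equation}
w=2\mu\sin\alpha,\qquad b=2\mu\cos\alpha,\qquad\sigma=\tilde M^2\cos(\alpha-\phi).
\end{equation}
Throughout, $\alpha$ is the leading order minimum, which obeys $\tilde M^2\sin(\alpha-\phi)=wb$. For $j=0$ this means $\alpha=0$ if $2\mu<M$. If $2\mu>M$ it means $\cos\alpha=M^2/4\mu^2$ and $\sigma=b^2$.

In the usual covariant notation, ${\cal L}^{(2)}=\frac14F^2\Tr[u_\nu u_\nu-\chi_+]$ with
\begin{align}
&u_\nu=\cos\frac X2\,a_\nu+\frac{\sin(X/2)}{X/2}\,d_\nu\xi,\qquad
\chi_\pm=e^{-i\xi/2}(\sigma-iwb\tau_1)e^{-i\xi/2}\pm{\rm h.c.},\nn\\
&X=[\xi,\,\cdot\,],\qquad a_\nu=-iw\tau_2\delta_{\nu0},\qquad d_\nu\xi=\partial_\nu\xi-\tfrac12b\,\delta_{\nu0}[\tau_3,\xi].
\label{blocks}
\end{align}

\subsection{Propagators and One-Loop Integrals}

We define
\begin{align}
&m_0^2=m_2^2=\sigma,\qquad m_1^2=m_3^2=\sigma+w^2,\qquad M_{1,2}^2=m_{1,2}^2-b^2,\nn\\
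&\Delta=(p^2+M_1^2)(p^2+M_2^2)+4b^2p_0^2.
\end{align}
For each flavor component, $F^2\langle\xi_r(x)\xi_r(0)\rangle=D_r(x)$ and $F^2\langle\xi_1(x)\xi_2(0)\rangle=iE(x)$. The Fourier transforms are
\begin{equation}
D_{0,3}=\frac1{p^2+m_{0,3}^2},\qquad D_1=\frac{p^2+M_2^2}\Delta,\qquad D_2=\frac{p^2+M_1^2}\Delta,\qquad E=\frac{2ibp_0}\Delta.
\label{prop}
\end{equation}
We work in $d=4-2\ep$ dimensions, in the subtraction scheme of \cite{GL,BL} with scale $\Lambda$, and write $\pp=1/16\pi^2$. In this scheme $\int_p(p^2+M^2)^{-1}=\pp M^2(-1/\ep+\ln M^2/\Lambda^2)+O(\ep)$.

The one-loop integrals that occur are
\begin{equation}
G_r=\int_pD_r,\qquad U_r=\int_pp_0^2D_r,\qquad H=\int_p\frac{2p_0^2}\Delta.
\end{equation}
All of them follow from $J_{0,3}=\int_p\ln(p^2+m_{0,3}^2)$ and $J_Q(M_1^2,M_2^2,b^2)=\int_p\ln\Delta$:
\begin{align}
&G_{0,3}=\frac{\partial J_{0,3}}{\partial m_{0,3}^2},\qquad G_{1,2}=\frac{\partial J_Q}{\partial M_{1,2}^2},\qquad H=\frac12\frac{\partial J_Q}{\partial b^2},\nn\\
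&U_{0,3}=-\tfrac12J_{0,3},\qquad U_{1,2}=-\tfrac14J_Q-(b^2\pm\tfrac14w^2)H.
\label{rel}
\end{align}
The second line uses a partial integration in $p_0$. These relations do not involve $d$, so they also hold for the finite parts.

The contractions of $(d_0\xi)_r^2$ and $(d_\nu\xi)_r^2$ will be called $T_r$ and $K_r$. They are
\begin{align}
&T_{0,3}=U_{0,3},&&T_{1,2}=U_{1,2}+b^2(2H-G_{2,1}),\nn\\
&K_{0,3}=-m_{0,3}^2G_{0,3},&&K_{1,2}=-M_{1,2}^2G_{1,2}-b^2G_{2,1}.
\end{align}
The only mixed contractions are $F^2\langle\xi_1(d_0\xi)_2\rangle=ibh_1$ and $F^2\langle\xi_2(d_0\xi)_1\rangle=-ibh_2$, where $h_r=H-G_r$. We also use the flavor sums
\begin{align}
&g_r=n_rG_r,\qquad g_\parallel=g_0+g_2,\qquad g_\perp=g_1+g_3,\qquad g=g_\parallel+g_\perp,\nn\\
&{\cal T}=\sum_rn_rT_r,\qquad{\cal T}_\parallel=n_0T_0+n_2T_2.
\end{align}

\section{Next-to-Next-to-Leading Order Effective Theory}

At order $p^6$ there are five contributions to the free energy. They are the tree graph of ${\cal L}^{(6)}$ ($\Omega_C$), one loop with a vertex from ${\cal L}^{(4)}$ ($\Omega_L$), the figure-eight graph ($\Omega_8$), the one-particle reducible graphs ($\Omega_\alpha$) and the sunset graphs ($\Omega_{\rm sun}$).

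\subsection{Operators of Order $p^4$ and $p^6$}

The external field strengths vanish, and the relevant part of ${\cal L}^{(4)}$ is \cite{GL,STV,BL}
\begin{align}
{\cal L}^{(4)}={}&-L_0\Tr[u_\nu u_\lambda u_\nu u_\lambda]-L_1(\Tr\,u^2)^2-L_2(\Tr\,u_\nu u_\lambda)^2-L_3\Tr[u^2u^2]\nn\\
&+L_4\Tr\,u^2\,\Tr\chi_++L_5\Tr[u^2\chi_+]-L_6(\Tr\chi_+)^2-L_7(\Tr\chi_-)^2\nn\\
&-\tfrac12L_8\Tr[\chi_+^2+\chi_-^2]-H_2\Tr\chi\chi^\dagger .
\end{align}
The bare couplings are $L_i=L_i^r-\pp\Gamma_i/2\ep$. In our notation, Table 1 of \cite{BL} reads
\begin{align}
&\Gamma_0=\frac{\kappa(n+4\eta)}{24},\quad\Gamma_1=\frac\kappa{16},\quad\Gamma_2=\Gamma_4=\frac\kappa8,\quad\Gamma_3=\frac{\kappa(n-2\eta)}{12},\quad\Gamma_5=\frac{\kappa n}4,\nn\\
&\Gamma_6=\frac\kappa{16}+\frac1{32n^2},\quad\Gamma_7=0,\quad\Gamma_8=\tfrac12\Gamma_{H_2}=\frac{q-1}{8n}.
\label{Gam}
\end{align}
With $\ell=L_0+L_3+2n(L_1+L_2)$, $\ell_4=2nL_4+L_5$ and $\ell_6=2nL_6+L_8$, the first two orders of the free energy are \cite{STV}
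\begin{align}
\Omega_2&=-nF^2(\sigma+\tfrac12w^2),\nn\\
\Omega_4&=\tfrac12\big[(q-1)J_0+kJ_3+qJ_Q\big]-2n\big[\ell w^4+2\ell_4\sigma w^2+4\ell_6\sigma^2+(H_2-2L_8)\tilde M^4\big].
\label{O24}
\end{align}

At $\xi=0$ every operator of ${\cal L}^{(6)}$ \cite{BCE} is a polynomial in $\sigma$, $w$ and $b$. Conjugation of (\ref{blocks}) with $\tau_3$ and with $\tau_2$ shows that it is even in $w$ and in $b$. For $w=0$ all fields commute with $\tau_3$, and $b$ drops out. Hence
\begin{equation}
-F^2\Omega_C=C_1\sigma^3+C_2\sigma^2w^2+C_3\sigma w^4+C_4w^6+w^2b^2(C_5\sigma+C_6w^2+C_7b^2),
\label{OC}
\end{equation}
which defines seven combinations $C_i$ of the $O(p^6)$ couplings. All seven monomials occur. They are generated, in this order, by the traces of $\chi_+^3$, $u^2\chi_+^2$, $(u^2)^2\chi_+$, $(u^2)^3$, $\chi_-^2\chi_+$, $\chi_-^2u^2$ and $(\nabla_\nu\chi_-)^2$.

The Wess-Zumino term does not contribute. At this order it can appear with at most two fluctuating fields, and the time direction together with one loop momentum cannot saturate its Levi-Civita tensor.

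\subsection{The Loop Diagrams}

For $\Omega_L$ we expand ${\cal L}^{(4)}$ to second order, using
\begin{equation}
u_\nu=a_\nu+d_\nu\xi-\tfrac18X^2a_\nu+\dots,\qquad\chi_+=2\sigma-wb\{\tau_1,\xi\}-\sigma\xi^2+\dots
\end{equation}
Upon contraction, $\frac18X^2a_\nu\to a_\nu g_\perp/2nF^2$ and $\xi^2\to g/nF^2$. The $L_7$ term is of fourth order in $\xi$, and $\Tr[\chi_+^2-\chi_-^2]$ is constant. We find
\begin{align}
F^2\Omega_L={}&4w^2L_0\big[2{\cal T}+2w^2g_\perp+\sigma(g_\perp-g_\parallel)-2b^2(g_1-g_2)\big]+8nw^2L_1(2T_2-\sigma g)\nn\\
&+8nw^2L_2({\cal T}+w^2g_\perp+T_2+K_2)+4w^2L_3(2{\cal T}_\parallel-\sigma g)\nn\\
&+2\ell_4\sigma(w^2-2\sigma)g+8\ell_6\sigma^2g\nn\\
&-8w^2b^2\big[(2nL_4+qL_5)h_1+2nL_6G_1+L_8(g_0+g_1)\big].
\label{OL}
\end{align}

The quartic part of ${\cal L}^{(2)}$ is $\frac1{48}F^2\Tr\big[\frac14(X^2a_0)^2+[\xi,d_\nu\xi]^2-\sigma\xi^4\big]$. By (\ref{group}), the contractions of the three traces, in units of $F^{-4}$, are
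\begin{align}
\Tr(X^2a_0)^2\to{}&-32w^2\big[g_\perp^2/n+2a_{11}G_1^2+2a_{33}G_3^2+(a_{12}G_1+a_{23}G_3)G_2\nn\\
&\qquad\qquad+\gamma(4G_1G_3+G_0G_1+G_0G_3)\big],\nn\\
\Tr[\xi,d_\nu\xi]^2\to{}&-8\Big[\sum_rf_{rr}G_rK_r+\gamma\sum_{r>0}(G_0K_r+G_rK_0)+\sum_{r,s>0,\,r\ne s}a_{rs}G_rK_s\Big]\nn\\
&+8b^2\Big[\frac{2q^2}n(h_1^2+h_1h_2+h_2^2)-\gamma(G_1-G_2)^2\Big],\nn\\
\Tr\,\xi^4\to{}&\frac{2g^2}n+4\sum_ra_{rr}G_r^2+8\sum_{r>0}a_{0r}G_0G_r+8\gamma\sum_{0<r<s}G_rG_s.
\end{align}
Their sum simplifies to
\begin{align}
F^2\Omega_8={}&\frac\sigma{8n}\big[g^2-4gg_0+2(g_0^2-g_1^2-g_2^2-qkG_3^2)\big]-\frac{w^2}{2n}(g_1^2+qkG_3^2)+\frac{q^2b^2}{2n}(h_1^2+h_2^2)\nn\\
&+\frac{\gamma\sigma}4\big[(G_0+G_1+G_2+G_3)^2-4(G_1G_2+G_1G_3+G_2G_3)\big]\nn\\
&+\frac\gamma2\big[w^2(G_1-G_3)^2-b^2(G_1-G_2)^2\big].
\label{O8}
\end{align}

The cubic part of ${\cal L}^{(2)}$ is $\frac1{12}F^2\Tr\big([\xi,a_0][\xi,d_0\xi]-wb\,\tau_1\xi^3\big)$. We denote the derivative with respect to $t=x_0$ by a dot. Up to a total derivative the cubic part equals
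\begin{equation}
F^2w\,\tr\Big(i(\xi_1^2+\xi_3^2)\dot\xi_2+\frac b2\xi_1(\xi_1^2+\xi_2^2+\xi_3^2-\xi_0^2)-\xi_1[\dot\xi_0,\xi_3]+\frac{ib}2\xi_2[\xi_0,\xi_3]\Big).
\label{cubic}
\end{equation}
Only the flavor singlet component of $\xi_1$, which is a shift of $\alpha$, has a tadpole. The tadpole is $\partial_\alpha\Omega_4=wb\,\Theta$, and $\partial_\alpha^2\Omega_2=nF^2M_1^2$. The reducible graphs therefore give
\begin{align}
&\Omega_\alpha=-\frac{w^2b^2\Theta^2}{2nF^2M_1^2},\nn\\
&\Theta=\tfrac12(3g_1+g_2+g_3-g_0)-2qH-4n\big[2\ell w^2+\ell_4(2\sigma-w^2)-4\ell_6\sigma\big].
\label{Oa}
\end{align}

Two vertices (\ref{cubic}) can be joined by the lines $QQQ$, $QP_SP_S$, $QP_AP_A$ or $QP_AP_S$. We label these cases by $i={\rm Q,S,A,M}$. With $A_0=(q-1)^2/n$, $A_1=q^2/n$ and $A_3=qk/n$, their flavor factors are
\begin{equation}
\gamma_{\rm Q}=A_1-\gamma,\qquad\gamma_{\rm S}=A_3-\gamma,\qquad\gamma_{\rm A}=A_0-\gamma,\qquad\gamma_{\rm M}=\gamma.
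\end{equation}
After removing second derivatives by partial integration we obtain
\begin{equation}
\Omega_{\rm sun}=-\frac{w^2}{2F^2}\sum_i\gamma_iS_i,\qquad S_i=\int d^dx\,f_i(x),
\end{equation}
where
\begin{align}
f_{\rm Q}&=-4D_1(\dot D_1+bE)\dot D_2+4D_1\dot E^2+6bD_1^2\dot E+b^2\big[\tfrac32D_1^3+\tfrac12D_1D_2^2+(D_2-3D_1)E^2\big],\nn\\
f_{\rm S}&=-4D_3\dot D_3\dot D_2+2bD_3^2\dot E+\tfrac12b^2D_1D_3^2,\nn\\
f_{\rm A}&=\tfrac12b^2D_1D_0^2,\nn\\
f_{\rm M}&=-4\big[D_1\dot D_3+(\dot D_1+bE)D_3\big]\dot D_0+b^2D_0D_2D_3.
\label{f}
\end{align}
These integrals converge at large $|x|$, also when massless modes are present.

\subsection{Renormalization to Two Loops}

Consider the four-dimensional integral of $f_i$ over $|x|>R$. For $R\to0$ it has an expansion in powers of $R$ and of $\ln(R/R_0)$, where $R_0=2e^{1/2-\gamma_E}/\Lambda$. We denote the constant term by ${\rm FP}\!\int d^4x\,f_i$. By rotational symmetry this is an integral over $t$ and $|\vec x|$ only. In Appendix A we show that
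\begin{align}
S_i&=S_i^r+\frac{\pp}\ep\beta_i^{(0)}+(\text{poles with polynomial residues})+O(\ep),\label{Ssplit}\\
S_i^r&={\rm FP}\!\int d^4x\,f_i+\pp\beta_i^{(1)}+\pp^2\Pi_i.\label{Sr}
\end{align}
The functions $\beta_i=\beta_i^{(0)}+\ep\beta_i^{(1)}+\dots$ are linear in the one-loop integrals. These are the full $d$-dimensional integrals in (\ref{Ssplit}) and their finite parts in (\ref{Sr}). To first order in $\ep$,
\begin{align}
\beta_{\rm Q}&={\cal V}_1-(2+\ep)U_2+b^2\big[(\tfrac43-\tfrac{19}{18}\ep)G_1+(1+\ep)G_2-(\tfrac{14}3+\tfrac89\ep)H\big],\nn\\
\beta_{\rm S}&={\cal V}_3-(2+\ep)U_2+b^2\big[(1+\ep)(\tfrac12G_1-2H)-\tfrac56\ep G_3\big],\nn\\
\beta_{\rm A}&=(1+\ep)b^2(G_0+\tfrac12G_1),\nn\\
\beta_{\rm M}&={\cal V}_1+{\cal V}_3-(4+2\ep)U_0\nn\\
&\quad+b^2\big[(1+\ep)(G_0+G_2)+(\tfrac13-\tfrac1{18}\ep)G_1+\tfrac76\ep G_3-(\tfrac83+\tfrac89\ep)H\big],\nn\\
{\cal V}_r&=-(\tfrac43+\tfrac{10}9\ep)U_r+\big[(\tfrac53+\tfrac{19}{18}\ep)\sigma+(\tfrac23+\tfrac59\ep)w^2\big]G_r.
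\label{beta}
\end{align}
The polynomials are
\begin{align}
\Pi_{\rm Q}&=\Pi_0+b^2\big(-\tfrac{23}{72}\sigma+\tfrac18w^2-\tfrac{103}{192}b^2\big),&
\Pi_{\rm S}&=\Pi_0-b^2\big(\tfrac5{72}\sigma+\tfrac{25}{72}w^2+\tfrac{89}{576}b^2\big),\nn\\
\Pi_{\rm A}&=b^2\big(-\tfrac34\sigma-\tfrac14w^2+\tfrac3{16}b^2\big),&
\Pi_{\rm M}&=2\Pi_0+b^2\big(-\tfrac5{36}\sigma+\tfrac14w^2+\tfrac{103}{288}b^2\big),
\label{Pi}
\end{align}
with $\Pi_0=-\frac{47}{72}m_3^4-\frac78\sigma m_3^2-\frac1{16}\sigma^2$.

The pole parts of the one-loop integrals, in units of $\pp/\ep$, are
\begin{equation}
G_r\to-m_r^2,\qquad H\to-\bar\sigma,\qquad U_r\to\tfrac14m_r^4+\vartheta_rb^2\bar\sigma,
\label{poles}
\end{equation}
where $\bar\sigma=\sigma+w^2/2$, $\vartheta_{1,2}=1$ and $\vartheta_{0,3}=0$. With (\ref{Gam}) it follows that $\Theta$, and hence $\Omega_\alpha$, is finite.

Each term of $\Omega_8$ and $\Omega_L$ is a product $YZ$ of two factors with simple poles. If $Y_p$ and $Z_p$ are the pole parts, then
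\begin{equation}
YZ=(Y-Y_p)(Z-Z_p)+(Y_pZ+YZ_p)-Y_pZ_p.
\end{equation}
The first term is finite and the last is a pole with polynomial residue. The middle term, like the second term of (\ref{Ssplit}), contains poles that multiply a complete one-loop integral. No counterterm can remove these, so they have to cancel. Their nonzero coefficients, in units of $\pp/\ep F^2$, are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
&\Omega_8&\Omega_L&\Omega_{\rm sun}\\\hline
\sigma^2G_r\ (\text{all }r)&-n_r\bar N/4n&n_r\bar N/4n&0\\
\sigma w^2G_2&-\kappa n/2&\kappa n/2&0\\
\sigma w^2G_r\ (r=1,3)&\frac32A_r-\frac12\kappa nn_r&\frac12\kappa nn_r-\frac23A_r&-\frac56A_r\\
w^4G_r\ (r=1,3)&A_r&-\frac23A_r&-\frac13A_r\\
w^2U_r\ (r=1,3)&0&-\frac23A_r&\frac23A_r\\
w^2U_0&0&-2\gamma&2\gamma\\
w^2U_2&0&-\gamma_{\rm Q}-\gamma_{\rm S}&\gamma_{\rm Q}+\gamma_{\rm S}\\
w^2b^2H&0&-\frac43A_1-\gamma_{\rm Q}-\gamma_{\rm S}&\frac43A_1+\gamma_{\rm Q}+\gamma_{\rm S}\\
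w^2b^2G_0&0&\frac12A_0&-\frac12A_0\\
w^2b^2G_1&\gamma-\frac12A_1&\frac76A_1+\frac{A_0+A_3}4-2\gamma&\gamma-\frac23A_1-\frac{A_0+A_3}4\\
w^2b^2G_2&\frac12A_1-\gamma&\gamma&-\frac12A_1
\end{array}
\]
Every row adds up to zero. The remaining poles have the form (\ref{OC}) and are removed by minimal subtraction of the $C_i$. The cancellation tests the $\Gamma_i$ in more combinations than the one-loop free energy does. In particular, it confirms the values of $\Gamma_0$ and $\Gamma_3$ in \cite{BL}, which differ from those in \cite{STV}.

\section{Free Energy}

From now on all couplings are the renormalized ones, and all one-loop integrals stand for their finite parts. The free energy through order $p^6$ is
\begin{equation}
\boxed{\ \Omega=\Omega_2+\Omega_4+\Omega_C+\Omega_L+\Omega_8+\Omega_\alpha-\frac{w^2}{2F^2}\sum_i\gamma_iS_i^r\ }
\label{main}
\end{equation}
with the terms given by (\ref{O24}), (\ref{OC}), (\ref{OL}), (\ref{O8}), (\ref{Oa}) and (\ref{Sr}). No expansion in $\alpha$, $\phi$ or $M/\mu$ has been made.

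The one-loop input is (\ref{rel}) together with
\begin{align}
J_r&=\tfrac12\pp m_r^4\Big(\ln\frac{m_r^2}{\Lambda^2}-\frac12\Big),\qquad r=0,3,\nn\\
J_Q&=J_0+J_3+\int\frac{d^3p}{(2\pi)^3}\Big[\sqrt{(\omega_1+\omega_2)^2+4b^2}-\sqrt{\omega_1^2+b^2}-\sqrt{\omega_2^2+b^2}\Big],
\end{align}
where $\omega_r^2=\vec p^{\,2}+M_r^2$. The first square root is the sum of the two $Q$ energies. The subtraction, which is that of \cite{AAK}, leaves an integrand of order $|\vec p|^{-5}$.

\subsection{The Normal Phase}

For $w=0$ all $G_r$ and $H$ are equal to $M^2L$, where $L=\pp\ln(M^2/\Lambda^2)$. The $O(p^6)$ part of (\ref{main}) reduces to
\begin{equation}
\frac{M^6}{F^2}\Big[\frac{{\cal N}\bar N}{8n}L^2+4{\cal N}(2\ell_6-\ell_4)L-C_1\Big].
\end{equation}
It does not depend on $\mu$. Its mass derivative reproduces the two-loop chiral condensate in Table 2 of \cite{BL}. We denote the free energy of this phase by $\Omega^{\rm N}$.

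\subsection{The Diquark Phase at Zero Source}

For $j=0$ and $2\mu>M$ we have $M_2=0$, $M_1=w$ and $\Delta=p^2(p^2+w^2+4b^2\cos^2\varphi)$, with $p_0=|p|\cos\varphi$. The radial integrals are those of a free field with a $\varphi$-dependent mass. The angular integrals follow from
\begin{align}
&\ln\frac{w^2+4b^2\cos^2\varphi}{\Lambda^2}={\cal E}-2\sum_{l\ge1}\frac{(-\zeta)^l}l\cos2l\varphi,\nn\\
&{\cal E}=\ln\frac{(\sqrt{w^2+4b^2}+w)^2}{4\Lambda^2},\qquad\zeta=\frac{\sqrt{w^2+4b^2}-w}{\sqrt{w^2+4b^2}+w},
\end{align}
and from the averages $1/d$ and $3/d(d+2)$ of $\cos^2\varphi$ and $\cos^4\varphi$, which multiply the poles. We find (compare \cite{AYZ} for $J_Q$)
\begin{align}
&G_2=4b^2\lambda_1,\qquad G_1=G_2+w^2\lambda_0,\qquad H=2w^2\lambda_1+8b^2\lambda_2,\nn\\
&J_Q=\tfrac12w^4\lambda_0+4w^2b^2\lambda_1+8b^4\lambda_2-\tfrac14\pp(w^4+2w^2b^2+2b^4),
\label{closed}
\end{align}
where
\begin{align}
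&\lambda_0=\pp({\cal E}-\zeta),\qquad\lambda_1=\tfrac14\pp\big({\cal E}+\tfrac12\zeta^2-\tfrac12\big),\nn\\
&\lambda_2=\tfrac18\pp\big({\cal E}+\tfrac12\zeta+\tfrac12\zeta^2-\tfrac16\zeta^3-\tfrac56\big).
\end{align}
Thus everything in (\ref{main}) is elementary except the finite part integrals. For two flavors, in both the two-color and the isospin theory, $\gamma_{\rm A}=\gamma_{\rm M}=0$ and only two such integrals remain.

\section{The Critical Region}

We set $j=0$, use units with $M=1$, and expand in $\delta=4\mu^2-1$. Then $\sigma=b^2=1/(1+\delta)$ and $w^2=2\delta+O(\delta^2)$. Up to terms of order $\delta^2$, eqs.~(\ref{rel}) and (\ref{closed}) give $H=L$ and
\begin{align}
&G_3=L+\delta(L+\pp),&&G_1=L+\delta(L-\pp)+\tfrac43\pp w^3,\nn\\
&G_0=L-\delta(L+\pp),&&G_2=L-\delta(L-\pp)-\tfrac23\pp w^3.
\label{Gexp}
\end{align}
At $\delta=0$ all $T_r$ are equal to $T=\pp/8-L/4$. With $\theta=\frac12\bar NL+8n(2\ell_6-\ell_4)$ we obtain
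\begin{align}
\Omega_2-\Omega_2^{\rm N}&=-\frac{nF^2\delta^2}{2(1+\delta)},\nn\\
\Omega_4-\Omega_4^{\rm N}&=\theta\delta+\tfrac12\big[2NL-3\theta-16n\ell+(\tfrac12\bar N-1)\pp\big]\delta^2+\frac{qw^5}{60\pi^2}+O(\delta^3),\nn\\
\Theta&=\theta+\big[NL-\theta-8n(2\ell-\ell_4)+(\tfrac12\bar N-1)\pp\big]\delta+\tfrac53q\pp w^3+O(\delta^2).
\label{exp}
\end{align}

At order $p^6$, the difference $\Omega-\Omega^{\rm N}$ has terms of order $\delta^0$, $\delta$ and $w^3$. We now show that all three disappear when we expand in $\bar\delta=4(\mu^2-\mu_c^2)$ instead, with
\begin{equation}
4\mu_c^2=M^2\Big[1+\frac{M^2}{nF^2}\,\theta+\frac{M^4}{n^2F^4}\,\theta_2\Big].
\label{muc}
\end{equation}
The constant term is $\Omega_\alpha=-\theta^2/2nF^2$, which completes the square in (\ref{exp}). The coefficient of $\pp w^3/nF^2$ is $q\theta/3$ in $\Omega_8+\Omega_L$ and $-5q\theta/3$ in $\Omega_\alpha$. Their sum is just what the shift $\delta\to\delta-\theta/nF^2$ produces from the $w^5$ term.

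The linear term fixes $\theta_2$. Using (\ref{Gexp}) and the threshold values (\ref{Sthr}) of the sunset integrals, we find
\begin{align}
\theta_2={}&\theta(NL-8n\ell_4)-\tfrac18{\cal N}\bar NL^2+\tfrac14\bar N^2L(L+\pp)+qN\big(\tfrac12L^2-\tfrac{47}{24}\pp L+\tfrac{157}{192}\pp^2\big)\nn\\
&+\tfrac n6(\gamma_{\rm Q}+3\gamma_{\rm A})\big(\tfrac32L^2-\tfrac52\pp L+\tfrac38\pp^2\big)+n\big[3C_1-2(C_2+C_5+C_7)\big]\nn\\
&+4n\Big\{2L_0(2{\cal N}T+\bar NL)+4nL_1(2T-{\cal N}L)+4nL_2\big[({\cal N}+1)T-L\big]\nn\\
&\qquad+2L_3\big[(4q-2)T-{\cal N}L\big]+\ell_4{\cal N}L+(2\ell_6-\ell_4)\big[\bar N(L+\pp)-2{\cal N}L\big]\nn\\
&\qquad-4\big[2nL_6+(2q-1)L_8\big]L\Big\}.
\end{align}

This result provides an independent test of (\ref{main}). By local flavor invariance, $\mu$ enters the diquark propagator of the normal phase only through $p_0\to p_0\pm2i\mu$. The curvature of the potential at $\alpha=0$ thus vanishes at $2\mu=m_\pi$, and (\ref{muc}) must be the two-loop pion mass. For $n=q=k=1$ the usual two-flavor couplings are $l_1=4L_1+2L_3-2L_0$, $l_2=4(L_0+L_2)$ and $l_3=4(2\ell_6-\ell_4)$. Apart from tree level constants we then get
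\begin{equation}
\theta_2=\tfrac{17}8L^2-\tfrac{49}{12}\pp L+\tfrac{163}{96}\pp^2-(14l_1+8l_2+3l_3)L+(l_1+2l_2+l_3)\pp,
\end{equation}
which is the known result \cite{mass}. For general $N_f$ the two-loop mass was first calculated in \cite{BL}.

We turn to the higher terms. The functions (\ref{closed}) are analytic in $w$, so a logarithm of $w$ can come only from the sunset integrals. Appendix B shows that the first one is
\begin{equation}
S_{\rm Q}^r\supset\frac{w^4}{1024\pi^3}\Big(\frac{4\pi}3-\sqrt3\Big)\ln\frac bw.
\label{wu}
\end{equation}
Restoring the units, the free energy just above the transition is
\begin{equation}
\Omega-\Omega^{\rm N}=-\tfrac12{\cal A}\,\bar\delta^2+{\cal B}\,\bar\delta^{5/2}+{\cal C}\,\bar\delta^3\ln\frac{\bar\delta}{m_\pi^2}+O(\bar\delta^3),
\label{crit}
\end{equation}
where
\begin{align}
&{\cal A}=\frac{nF^2}{M^2}+16n\ell-2NL+(1-\tfrac12\bar N)\pp+O\Big(\frac{M^2}{F^2}\Big),\qquad
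{\cal B}=\frac{\sqrt2\,q}{15\pi^2m_\pi}\Big[1+O\Big(\frac{M^2}{F^2}\Big)\Big],\nn\\
&{\cal C}=\frac{\gamma_{\rm Q}}{512\pi^3F^2}\Big(\frac{4\pi}3-\sqrt3\Big).
\end{align}
The two-loop corrections to ${\cal A}$ and ${\cal B}$ are contained in (\ref{main}), but we have not reduced them to closed form. Since ${\cal A}>0$ where the chiral expansion applies, the transition is second order.

For two colors $\gamma_{\rm Q}=N_f(N_f^2-3N_f+4)/8$, which is positive. Contrary to the expectation in \cite{STV}, the two-loop free energy therefore contains a term $\alpha^6\ln\alpha$ for every $N_f$.

For $q=1$ the system is a one-component Bose gas, with density $\rho=2nF^2\bar\delta/M$ and scattering length $a=M/16\pi nF^2$ at leading order. The ${\cal B}$ term is then the Lee-Huang-Yang correction \cite{LHY}, as noted in \cite{AYZ}. The logarithm becomes $16\pi(4\pi/3-\sqrt3)a^4\rho^3\ln\rho/M$, in agreement with Wu's term \cite{Wu}.

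\section{Number Density and Condensates}

The quark number density and the two condensates are $n_B=-\partial_\mu\Omega$, $\langle\bar\psi\psi\rangle=-\partial_m\Omega$ and $\langle\psi\psi\rangle=-\partial_j\Omega$. Eq.~(\ref{main}) determines all three at two loops. Near the transition,
\begin{equation}
n_B=8\mu\Big[{\cal A}\bar\delta-\tfrac52{\cal B}\bar\delta^{3/2}-3{\cal C}\bar\delta^2\ln\frac{\bar\delta}{m_\pi^2}+O(\bar\delta^2)\Big],
\end{equation}
so the logarithm does not affect the linear onset of the density.

Individual terms of (\ref{main}) contain $j\ln j$, which would make $\langle\psi\psi\rangle$ diverge for $j\to0$. They arise because $D_2(x)$ contains an $x$-independent term $c\propto M_2^2\ln M_2^2$. To see that they cancel, substitute $D_2\to D_2+c$ at $\sigma=b^2$ in the $d$-dimensional expressions of section 3.2. The terms with $L_i$ cancel between $\Omega_L$ and $\Omega_\alpha$. The rest of $F^2(\Omega_8+\Omega_\alpha)$ changes by
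\begin{equation}
\tfrac12cb^2\big[\gamma_{\rm Q}(G_2-G_1)+\gamma(G_0-G_3)\big].
\end{equation}
The sunset graphs change by the opposite amount, because $w^2\int d^dx\,(D_1D_2+E^2)=G_2-G_1$ and $w^2\int d^dx\,D_0D_3=G_0-G_3$.

For massless quarks $b=0$, $w=2\mu$, $\sigma=2B_0j$ and $\Omega_\alpha=0$. To first order in $\sigma$ only $G=G_1=G_3$ and $T=T_1=T_3$ contribute, and
\begin{align}
nF^2(\Omega_8+\Omega_{\rm sun})&=\tfrac18\sigma N(N-2q)G^2-\tfrac12w^2qN(G^2+S_{\rm S}^r),\nn\\
F^2\Omega_L&=Nw^2\big[8(L_0+nL_2)(T+w^2G)+\sigma G(4L_0-8nL_1-4L_3+2\ell_4)\big].
\end{align}
The sunset integral is given in (\ref{Schi}). With $y=4\mu^2/nF^2$ and $L_\mu=\pp\ln(4\mu^2/\Lambda^2)$, the pressure $P=-\Omega$ at $j=0$ is
\begin{align}
\frac P{2nF^2\mu^2}={}&1+y\big[4n\ell-\tfrac12NL_\mu+\tfrac14N\pp\big]+y^2\Big[qN\big(\tfrac12L_\mu^2+\tfrac13\pp L_\mu-\tfrac1{24}\pp^2\big)\nn\\
&-2nN(L_0+nL_2)(6L_\mu+\pp)+2nC_4\Big].
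\label{P}
\end{align}
For $n=q=k=1$, scale independence of (\ref{P}) requires $\Lambda\,dC_4/d\Lambda=\pp^2/3-6\pp l_2$. This is the equation quoted in \cite{AYZ} for the corresponding coupling, which equals $C_4/2$.

The diquark condensate at $m=0$ and $j\to0$, in units of the vacuum condensate $\langle\bar\psi\psi\rangle_0=2nB_0F^2$, is
\begin{align}
\frac{\langle\psi\psi\rangle}{\langle\bar\psi\psi\rangle_0}={}&1+y\big[4n\ell_4-\tfrac12NL_\mu\big]+y^2\Big\{qN\big(\tfrac12L_\mu^2+\tfrac{19}{12}\pp L_\mu-\tfrac9{16}\pp^2\big)-\tfrac18N^2L_\mu^2+nC_3\nn\\
&-nN\big[(8L_0-8nL_1+4nL_2-4L_3+2\ell_4)L_\mu+8(L_0+nL_2)\pp\big]\Big\}.
\label{dq}
\end{align}

\section{Conclusions}

We have extended the free energy of QCD with two colors from order $p^4$ to order $p^6$, in both phases and with nonzero quark mass and diquark source. The same expression applies to adjoint quarks and to pion condensation. Its nonlocal divergences cancel. In the appropriate limits it reproduces the two-loop vacuum condensate, the two-loop pion mass of two-flavor QCD and the logarithmic term of the dilute Bose gas.

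The transition stays second order and occurs at $\mu=m_\pi/2$. The qualitatively new feature at two loops is a logarithm of the order parameter, whose coefficient depends only on $F$ and on the flavor group. It is too weak to change the linear onset of the density.

A comparison with lattice data requires a numerical evaluation of the integrals in (\ref{Sr}), which we have not carried out, and values for the couplings. At zero source only four combinations of the $C_i$ enter: $C_1$, $C_2+C_5+C_7$, $C_3+C_6$ and $C_4$. The first two also appear in the vacuum condensate and the pion mass.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Short Distance Part of the Sunset Integrals}

We split the integrals at $|x|=R$, as in \cite{GeL}. The outer part is finite at $d=4$. In the inner part each propagator is the sum of a regular and a singular series.

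The regular series is a Taylor series whose coefficients are one-loop integrals. For $D_r$, its value, its second time derivative and its Laplacian at the origin are $G_r$, $-U_r$ and $-V_r$. We need only $V_1=-M_1^2G_1-2b^2H$ and $V_3=-m_3^2G_3$. The regular part of $E$ starts with $-bHt$.

The singular series is the Fourier transform of the large momentum expansion. With $P_\pm=(p_0\pm ib)^2+\vec p^{\,2}+\bar\sigma$ we have $\Delta=P_+P_--w^4/4$, so that
\begin{equation}
\tfrac12(D_1+D_2)\mp E=\frac1{P_\pm}+\frac{w^4}{4p^6}+\dots,\qquad D_1-D_2=-\frac{w^2}{P_+P_-}+\dots
\end{equation}
The shift of $p_0$ gives a factor $e^{\pm bt}$, and the product $P_+P_-$ is treated with one Feynman parameter.

The transform of $1/p^2$ is ${\cal X}/4\pi^2x^2$, where ${\cal X}=\Gamma(1-\ep)(e^{\gamma_E-1}\Lambda^2x^2/4)^\ep$. In units of this function, $1/p^4\to-x^2/4\ep$ and $1/p^6\to x^4/32\ep(1+\ep)$. In the same units, and with $z=t/|x|$, the singular series are
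\begin{align}
D_r&\to1+x^2\Big(\frac{m_r^2}{4\ep}+\frac{\vartheta_rb^2z^2}2\Big)+x^4\Big(\frac{\varrho_r}{32\ep(1+\ep)}+\frac{e_rb^2z^2}{4\ep}+\frac{\vartheta_rb^4z^4}{24}\Big)+\dots,\nn\\
E&\to-bt\Big[1+x^2\Big(\frac{\bar\sigma}{4\ep}+\frac{b^2z^2}6\Big)+\dots\Big],
\label{sing}
\end{align}
where
\begin{equation}
e_1=\frac\sigma2+\frac{w^2}3,\quad e_2=\frac\sigma2+\frac{w^2}6,\quad e_{0,3}=0,\quad\varrho_{1,2}=m_{1,2}^4\mp\frac23w^2b^2,\quad\varrho_{0,3}=m_{0,3}^4.
\end{equation}
The propagators are finite at $x\ne0$, so the poles of the two series cancel. This gives (\ref{poles}).

Including the scale factor of the subtraction scheme, the measure is
\begin{equation}
d^dx=\frac{\pi^2x^4}{\ep(1-\ep)}\,\frac{d{\cal X}}{{\cal X}^2}\,\langle\,\cdot\,\rangle,
\label{meas}
\end{equation}
where the angular average obeys $\langle z^{2l+2}\rangle=\langle z^{2l}\rangle(2l+1)/(d+2l)$. Terms of $f_i$ that do not scale as $|x|^{-4}$ at $d=4$ give powers of $R$ and do not affect the constant term. The terms that do scale in this way have either two or three singular factors, and are proportional to ${\cal X}^2$ or ${\cal X}^3$. Their constant term is the integral over $0<{\cal X}<1$, because ${\cal X}=1$ corresponds to $|x|=R_0$ for $\ep\to0$. Therefore
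\begin{equation}
S_i={\rm FP}\!\int d^4x\,f_i+\frac{\pp}\ep\beta_i+\pp^2\Big[-\frac{\hat\beta_i}{2\ep^2}+\frac{2\langle z^2\psi_i\rangle}{\ep(1-\ep)}\Big]+O(\ep).
\label{inner}
\end{equation}
Here $\beta_i$ collects the terms with one regular factor, and $\hat\beta_i$ is $\beta_i$ with the substitution (\ref{poles}). The bracket comes from three singular factors. Its first term is due to the poles in (\ref{sing}), and $\psi_i$ is the remainder.

We use the abbreviations $v=(d-2)z^2$, $y_s=\frac12m_s^2+\vartheta_sb^2(1-\frac v2)$ and
\begin{align}
&c_1=\frac2d,\quad c_2=\frac{d-2}{d(d+2)},\quad c_3=\frac{10-d}{d(d+2)},\quad c_4=\frac2{d-2},\quad c_5=c_1c_4,\nn\\
&c_6=c_4\frac{2d^2-10d+20}{d(d+2)},\quad c_7=\frac{(d-2)^2}{(d+2)(1+\ep)}.
\end{align}
Multiplying out the series, the six types of products in (\ref{f}) give
\begin{align}
D_rD_sD_{s'}:\quad&\beta=c_4(G_r+G_s+G_{s'}),\qquad\psi=\tfrac12(\vartheta_r+\vartheta_s+\vartheta_{s'})b^2,\nn\\
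D_rE^2:\quad&\beta=0,\qquad\psi=b^2,\nn\\
D_r\dot D_sE:\quad&\beta=c_1b(G_r+H),\qquad\psi=-by_s+\tfrac16(1+3\vartheta_r)b^3v,\nn\\
D_r^2\dot E:\quad&\beta=-b(c_4H+2c_5G_r),\qquad\psi=-b^3\big[\vartheta_r(1-v)+\tfrac16(3-v)\big]-\tfrac12b\bar\sigma,\nn\\
D_1\dot E^2:\quad&\beta=b^2(c_6G_1+2c_5H),\qquad\psi=b^2(1-v)\big[\bar\sigma+b^2(\tfrac32-\tfrac56v)\big],\nn\\
D_r\dot D_s\dot D_{s'}:\quad&\beta=c_1\big[U_s+U_{s'}-\tfrac12(m_s^2+m_{s'}^2)G_r\big]-c_2(V_r+2U_r)-c_3(\vartheta_s+\vartheta_{s'})b^2G_r,\nn\\
&\psi=y_sy_{s'}-\tfrac14c_7\varrho_r-\tfrac12b^2v\big[\vartheta_r(y_s+y_{s'})+e_s+e_{s'}\big]\nn\\
&\qquad+\tfrac1{24}b^4v\big[\vartheta_rv-(\vartheta_s+\vartheta_{s'})(4-v)\big].
\label{table}
\end{align}
The sums of the $\beta$ entries are (\ref{beta}). The sums of the $\psi$ entries are
\begin{align}
\psi_{\rm Q}&=c_7\varrho_1-\sigma m_3^2+b^2\big[\bar\sigma(2v-3)+2\sigma\big]-b^4(2-\tfrac73v+\tfrac16v^2),\nn\\
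\psi_{\rm S}&=c_7\varrho_3-\sigma m_3^2+b^2\big[\sigma(2v-3)+w^2(\tfrac43v-\tfrac52)\big]-b^4(\tfrac34-v+\tfrac16v^2),\nn\\
\psi_{\rm A}&=\tfrac14b^4,\nn\\
\psi_{\rm M}&=c_7(\varrho_1+\varrho_3)-2\sigma m_3^2+b^2v(4\sigma+\tfrac53w^2)+b^4(\tfrac12-\tfrac13v^2).
\end{align}

After subtracting $\pp\beta_i^{(0)}/\ep$ from (\ref{inner}), the remaining poles have polynomial residues. The finite part is (\ref{Sr}) with
\begin{equation}
\Pi_i=\tfrac12\hat\beta_i^{(2)}+2\,\partial_\ep\big(c_4\langle z^2\psi_i\rangle\big)\big|_{\ep=0},
\end{equation}
where $\hat\beta_i^{(2)}$ is the coefficient of $\ep^2$ in $\hat\beta_i$. For $c_1,\dots,c_6$ these coefficients are $\frac18$, $-\frac{11}{432}$, $\frac{29}{144}$, $1$, $\frac78$ and $\frac{43}{72}$. For $\psi=1,v,v^2,c_7$ the derivative equals $\frac38$, $\frac5{24}$, $\frac5{192}$ and $-\frac7{36}$. Inserting these numbers gives (\ref{Pi}).

\renewcommand{\theequation}{B.\arabic{equation}}
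\setcounter{equation}{0}
\section*{Appendix B: Limits of the Sunset Integrals}

In two limits the sunset integrals are multiples of $G^2$, where $G$ is the $d$-dimensional tadpole of a field of unit mass. If $S=G^2\sum_ls_l\ep^l$ and $\beta^{(0)}=G\sum_lt_l\ep^l$, then (\ref{Ssplit}) requires $t_0=-2s_0$ and gives
\begin{equation}
S^r=s_0L^2-(2s_1+t_1)\pp L+(s_2+t_2)\pp^2,
\label{rule}
\end{equation}
where $L$ is the finite part of $G$.

{\em Massless quarks.} For $b=0$ we have $f_{\rm Q}=f_{\rm S}=f_{\rm M}/2$ and $f_{\rm A}=0$. Lorentz invariance gives
\begin{equation}
S_{\rm S}=2\int d^dx\,D_3^2\ddot D_0=\frac2d\Big(\sigma\int d^dx\,D_3^2D_0-G_3^2\Big).
\end{equation}
At $\sigma=0$ the last integral is the standard one, $-(d-2)G_3^2/2(d-3)m_3^2$. For $m_3=1$ and to first order in $\sigma$ we have $\beta_{\rm S}^{(0)}=G(\frac4{3d}+\frac23+\sigma)$. Applying (\ref{rule}) and expanding at fixed $w$, we get
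\begin{equation}
S_{\rm S}^r=-w^4\big(\tfrac12L_\mu^2-\tfrac13\pp L_\mu+\tfrac1{24}\pp^2\big)-\sigma w^2\big(\tfrac32L_\mu^2-\tfrac76\pp L_\mu+\tfrac98\pp^2\big)+o(\sigma).
\label{Schi}
\end{equation}
This can be compared with Appendix A. At $\sigma=0$ the integral over $|x|>R$ is the surface term $-\frac12D_3(R)^2$. Its finite part is $-\frac12w^4(L_\mu^2+\pp L_\mu-\frac32\pp^2)$, and (\ref{Sr}) reproduces the first term of (\ref{Schi}).

{\em The threshold.} For $w=0$ and $\sigma=b=1$ we have $D_{0,3}=D$, $D_{1,2}=D\cosh t$ and $E=-D\sinh t$, where $D$ is the free propagator. We define ${\cal I}_1=\int d^dx\,D^3\cosh t$ and ${\cal I}_2=\int d^dx\,D\dot D^2\cosh t$. Dropping total derivatives in (\ref{f}) gives
\begin{equation}
S_{\rm S}=\tfrac12S_{\rm M}=\tfrac12{\cal I}_1-4{\cal I}_2,\qquad S_{\rm A}=3(S_{\rm Q}-S_{\rm S})=\tfrac12{\cal I}_1.
\end{equation}
The first integral is the on-shell sunset with equal masses, ${\cal I}_1=-G^2(\frac32+\frac54\ep+\frac38\ep^2+\dots)$ \cite{Br}.

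For the second, let $p$ be the external momentum, with $p^2=-1$, and let $k_l$ be the momenta of the three lines. We put $\upsilon_l=p\cdot k_l$, so that $\sum_l\upsilon_l=1$, and write $[\,\cdot\,]$ for the sunset integral with a numerator. By symmetry, ${\cal I}_2=[\upsilon_2\upsilon_3]$ and $[\upsilon_1^2]={\cal I}_1/3-2{\cal I}_2$. Tensor reduction of the subloop formed by lines 2 and 3 gives
\begin{equation}
(d-1)\big[(\upsilon_2-\upsilon_3)^2\big]=\big[(1+\upsilon_1)^2\big]-(d-1)G^2,
\end{equation}
and hence $(3d-4){\cal I}_2=\frac13(d-4){\cal I}_1+\frac12(d-1)G^2$. It follows that $S_{\rm S}=-G^2(\frac32+\frac{19}{16}\ep+\frac{197}{192}\ep^2+\dots)$. With $\beta_{\rm S}^{(0)}=G(\frac{10}{3d}+\frac{13}6)$ and $\beta_{\rm A}^{(0)}=\frac32G$, eq.~(\ref{rule}) yields
\begin{equation}
S_{\rm S}^r=-\tfrac32L^2+\tfrac{47}{24}\pp L-\tfrac{157}{192}\pp^2,\qquad 2S_{\rm A}^r=-\tfrac32L^2+\tfrac52\pp L-\tfrac38\pp^2.
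\label{Sthr}
\end{equation}

{\em The logarithm.} For $w\ll b$ and $j=0$ we expand by regions \cite{BS}. A $Q$ line is either hard, with $p\sim b$, or soft, with $|\vec p|\sim w$ and $p_0\sim w^2/b$. The $P$ lines are always hard. If all lines are hard, the result is a power series in $w^2$. One soft loop gives odd powers, starting at $w^3$, and has no logarithmic divergence in three space dimensions. Two soft loops occur only in $S_{\rm Q}$ and start at order $w^4$. Their ultraviolet logarithm is cut off by the hard region.

In the region with two soft loops, time derivatives are suppressed by $w^2/b^2$, and only the last bracket of $f_{\rm Q}$ survives. With $D_\pm=\frac12(D_1+D_2)\mp E$ and $D_a=\frac12(D_1-D_2)$ it reads
\begin{equation}
f_{\rm Q}\simeq b^2\big[D_+D_-(D_++D_-+4D_a)+2D_a^2(D_++D_-+D_a)\big].
\end{equation}
For $t>0$ and $w\ll|\vec p|\ll b$, the spatial Fourier transforms are
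\begin{equation}
(D_+,D_a,D_-)\simeq\Big(1,\,-\frac{w^2}{4\vec p^{\,2}},\,\frac{w^4}{16|\vec p|^4}\Big)\frac{e^{-\vec p^{\,2}t/2b}}{2b}.
\end{equation}
Negative times give an equal contribution, so the logarithmic part of $S_{\rm Q}$ is that of
\begin{equation}
\frac{w^4}{32}\int\frac{d^3p\,d^3k}{(2\pi)^6}\,\frac1{\vec p^{\,2}+\vec k^2+(\vec p+\vec k)^2}\Big(\frac1{|\vec p|^4}+\frac2{\vec p^{\,2}\vec k^2}\Big).
\end{equation}
In the first term the dimensionally regularized $k$ integral is $-\sqrt3|\vec p|/16\pi$, and the $p$ integral then gives $-\sqrt3\ln(b/w)/32\pi^3$. The second term gives $\ln(b/w)/4\pi^4$ times
\begin{equation}
\frac12\int_{-1}^1dc\int_0^\infty\frac{ds}{1+cs+s^2}=\int_{\pi/3}^{2\pi/3}\varphi\,d\varphi=\frac{\pi^2}6.
\end{equation}
Adding the two terms and multiplying by $w^4/32$ gives (\ref{wu}).

\end{document}
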